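\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\bS{\mathbb S}
\def\bP{\mathbf P}
\def\cS{\mathcal S}
\def\frS{\mathfrak S}
\def\fru{\mathfrak u}
\def\frt{\mathfrak t}
\def\frh{\mathfrak h}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\smallskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Replace}{Replace}
\newcommand{\conv}{\mathop{\text{\Large$*$}}\limits}

\begin{document}

\begin{center}
\bf\Large Virtual permutations, polymorphisms,\\ and P\'olya urns
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
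\end{center}

\bigskip

{\small Multiplication of a virtual permutation by a finite permutation
induces a random transformation (a polymorphism) of its cycle lengths.
Neretin expressed this transformation as a sum, over dessins d'enfant, of
convolutions of Dirichlet distributions. We give a short proof of his
formula. When a virtual permutation is grown element by element, each of its
cycles is a P\'olya urn whose colors are the cycles of the product, and the
dessin records the initial contents of the urns. The same argument gives a
formula for an arbitrary double coset (chip) of the bisymmetric group, which
was left open in Neretin's paper.}

\section{Introduction. Restaurants, chips, and spreading maps}

We reprove and extend the main result of Neretin \cite{Ner}, Theorem 3.5.
This section introduces the objects involved and compares the two proofs.

\punct{Notation.}
Let $I_n=\{1,\dots,n\}$. Permutations are composed from right to left, and
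$S_n\subset S_{n+1}\subset\dots\subset S_\infty=\cup S_n$. For $u\in S_n$ we
write $[u]$ for the number of its cycles in $I_n$. The unit mass at a point
$t$ of the multiplicative group $\R^\circ$ of positive reals is $\delta[t]$,
and $\dot\times$ is the product of measures. If a number $r$ occurs $\iota_r$
times in a list $\{k_j\}$, we put
$$
\zeta[\{k_j\}]:=\prod_j k_j\,\prod_r \iota_r!\,.
$$
This is the order of the centralizer of a permutation of cycle type $\{k_j\}$.

\bigskip

{\bf\large A. Virtual permutations}

\punct{Guests and their parents.}
For $n\le N$ let $\Upsilon^N_n:S_N\to S_n$ erase all numbers $>n$ from the
cycles of a permutation. A {\it virtual permutation} is a sequence
$\fru=(u_1,u_2,\dots)$ with $u_N\in S_N$ and $\Upsilon^N_{N-1}u_N=u_{N-1}$.
Equivalently,
\begin{equation}
u_N=u_{N-1}\cdot(p_N\ N)\qquad\text{for a unique $p_N\in I_N$},
\label{eq:parent}
\end{equation}
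where $(p\ N)$ is a transposition and $(N\ N)=1$. We call natural numbers
{\it guests}. If $p_N<N$, then the guest $N$ enters a cycle immediately after
$p_N$, and we call $p_N$ the {\it parent} of $N$. If $p_N=N$, then $N$
{\it founds} a new cycle. As $N$ grows, the cycles grow into cyclically
ordered subsets of $\N$, the {\it tables} of $\fru$. The {\it length} of a
set $D\subset\N$ is $\lim \#(D\cap I_N)/N$.

\punct{The restaurant process.}\label{ss:process}
A {\it restaurant} is an unordered collection $\ell=\{\ell_\nu\}$ of positive
numbers with sum $1$. Take oriented circles of lengths $\ell_\nu$ (they also
are called tables) and seat the guests at independent uniform points of their
union. The cyclic orders define a random virtual permutation; denote its law
by $\bP_\ell$. By symmetry, all cyclic orders of the first $r$ guests of a
table are equally likely. So $\bP_\ell$ is described by two rules.

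\sm

(R1) The guests choose tables independently, the table $\nu$ with probability
$\ell_\nu$.

\sm

(R2) Given these choices, each guest independently picks a uniformly
distributed parent among the earlier guests of the same table, if there are
any.

\sm

By the law of large numbers, the collection $\pi_0(\fru)$ of lengths of the
tables of $\fru$ equals $\ell$ for $\bP_\ell$-almost all $\fru$.

Fix $z>0$. The space $\frS^z$ is the set of virtual permutations with the
{\it Ewens measure} $\mu^z$, under which $u_N$ has the distribution
$$
\mu_N^z(u)=\frac{z^{[u]}}{z(z+1)\cdots(z+N-1)}.
$$
As in \cite{Ner}, Subsect.~1.5, we start from Kingman's classical description
of this space: {\it $\mu^z$ is the mixture of the measures $\bP_\ell$ over
the Poisson--Dirichlet distribution with parameter $z$}; see \cite{Kin},
\cite{Pit}, and \cite{Tsi2}, Theorem 2. The set of restaurants with this
distribution is denoted by $\frS^z_0$. Thus $\bP_\ell$ are the conditional
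measures of the projection $\pi_0:\frS^z\to\frS_0^z$.

\bigskip

{\bf\large B. Chips and polymorphisms}

\punct{Chips.}
A pair $h=(h_1,h_2)\in S_n\times S_n$ sends $\fru$ to the virtual permutation
$\fru h=h_1^{-1}\fru h_2$, whose terms for $N\ge n$ are $h_1^{-1}u_Nh_2$. The
group $\K$ of all permutations of $\N$, embedded diagonally, acts by
renumbering the guests and preserves each $\bP_\ell$. Together,
$S_\infty\times S_\infty$ and $\K$ generate Olshanski's {\it bisymmetric
group} $\bS$, see \cite{Ols}. Let $\K_\alpha\subset\K$ be the pointwise
stabilizer of $I_\alpha$. A {\it chip} is an element of
$$
\cS(\alpha,\beta)=\K_\alpha\backslash\bS/\K_\beta .
$$
Chips in $\cS(0,0)$ correspond to finite lists of integers $k_j\ge2$. Namely,
let $g\in S_n$, $n=\sum k_j$, have cycle type $\{k_j\}$. Then
$\{\bigcirc[k_j]\}$ denotes the double coset of $(1,g)$. It also contains
$(g^{-1},1)$, which acts by $\fru\mapsto g\fru$.

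\punct{The polymorphism of a chip.}\label{ss:Xi}
A polymorphism from a measure space $M$ to a measure space $M'$ is determined
by {\it spread images} of points of $M$. These are probability measures on
$\R^\circ\times M'$; the first coordinate plays the role of a derivative. For
$h\in\bS$ let $h'$ be the Radon--Nikodym derivative,
$\mu^z(Eh)=\int_E h'\,d\mu^z$. The polymorphism $\Xi_{0,0}(h)$ of $\frS_0^z$
sends $\ell$ to
\begin{equation}
\text{the law of $\bigl(h'(\fru),\,\pi_0(\fru h)\bigr)$, where $\fru$ has the
law $\bP_\ell$.}
\label{eq:Xi}
\end{equation}
Since $\K$ preserves each $\bP_\ell$, this depends only on the chip $\K h\K$.

\sm

{\sc Remark.} Definition \eqref{eq:Xi} spells out the product of three
polymorphisms in \cite{Ner}, Theorem 2.1: lift a point of the quotient of
$\frS^z$ by $\K$ to its conditional measure, apply $h$, and project back. We
recall why this quotient is $\frS_0^z$. By the Hewitt--Savage law \cite{HS},
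an event that depends on an i.i.d.\ sequence and is invariant under its finite
permutations has probability $0$ or $1$. Hence a $\K$-invariant set has
$\bP_\ell$-measure $0$ or $1$ for almost all $\ell$, and so it is a preimage
under $\pi_0$ up to a null set. \hfill$\boxtimes$

\punct{Earlier work.}
The Markov operators obtained from \eqref{eq:Xi} by dropping the derivative
were studied by Tsilevich \cite{Tsi1}, \cite{Tsi2}; a transposition gives
Vershik's split-merge operator. The formula for all cycle types is due to
Neretin \cite{Ner}. The coding of virtual permutations by parents (increasing
trees) and the formula for $h'$ are in Kerov, Olshanski, Vershik \cite{KOV}.
Urns are a standard tool in the study of Ewens measures, see Blackwell,
MacQueen \cite{BM}, Hoppe \cite{Hop}, Pitman \cite{Pit}. The partially labeled
surfaces of Section 3 were introduced by Neretin in \cite{Ner-tri} for another
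purpose.

\punct{The purpose of this paper.}
The only earlier proof of the formula that we know of is the one in
\cite{Ner}, Subsect.~3.8--3.12. It factors a chip through the space of
restaurants with $n$ marked guests and computes the joint law of the $n$ arcs
between them. It then describes products of permutations and insertions of
guests by ribbon graphs and surfaces, deduces how the arcs are reglued, and
applies the aggregation property of Dirichlet distributions.

In Section 2 we replace these steps by one observation: {\it left
multiplication by $g\in S_n$ does not change the parents of the guests $N>n$.}
A newcomer therefore inherits from the parent both a table of $\fru$ and a
table of $g\fru$, and (R2) becomes the rule of a P\'olya urn. The Dirichlet
distributions appear at once with their final parameters. No arcs, cutting,
gluing, or products of chips are needed, and surfaces serve only to name the
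summands. From \cite{Ner} we keep the conditioning on the first $n$ guests and
the final count of numberings of a surface. No statement of \cite{Ner} is used
in the proof.

In Section 3 the same argument gives a formula for every chip. In \cite{Ner}
such a formula is stated for chips with trivial left half, and the general
case is mentioned as unsolved. We also recover the action of the central
chips on $\frS^z$.

\section{The semigroup $\cS(0,0)$ and P\'olya urns}

\punct{Checker surfaces.}\label{ss:checker}
Take $n$ black and $n$ white triangles with sides $a$, $b$, $c$ and opposite
corners $A$, $B$, $C$. A {\it checker surface} $\Sigma$ is given by three
bijections
$$
a,b,c:\ \{\text{black triangles}\}\to\{\text{white triangles}\},
$$
which prescribe the gluing of the sides of the same names. It can be
disconnected. Isomorphisms are pairs of bijections, of white and of black
triangles, commuting with $a$, $b$, $c$. This is one of the usual forms of a
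dessin d'enfant, see \cite{LZ}.

We identify a vertex with the set of black triangles containing it; its
{\it order} $\ord$ is the size of this set. A walk around a vertex crosses
sides of two names alternately. Hence vertices of types $A$, $B$, $C$ are
respectively the cycles of
\begin{equation}
g:=b^{-1}c,\qquad u:=c^{-1}a,\qquad gu=b^{-1}a .
\label{eq:dictionary}
\end{equation}
Identifying white triangles with black ones by $c$, we see that a surface is
the same as a pair $(g,u)\in S_n\times S_n$ up to simultaneous conjugation.
The number of edges joining a vertex $B$ to a vertex $C$ is
$$
m_{BC}=\#(B\cap C).
$$

\punct{Dirichlet distributions and urns.}
Let $m_1,\dots,m_q$ be positive integers with sum $m$. The {\it Dirichlet
distribution} $\Theta[\{m_i\};1]$ is the probability measure
$$
(m-1)!\,\prod_{i=1}^q\frac{y_i^{m_i-1}}{(m_i-1)!}\;dy_1\dots dy_{q-1}
$$
on the simplex $y_i\ge0$, $\sum y_i=1$. We also allow some (not all) $m_i$ to
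vanish; the corresponding coordinates are then $0$. The image of this measure
under $y\mapsto sy$ is denoted by $\Theta[\{m_i\};s]$. The next lemma and its
proof are classical, cf.\ \cite{BM}.

\begin{lemma}\label{l:urn}
An urn contains $m_i$ balls of color $i$. At each step we pick a ball
uniformly at random and add one more ball of its color. Then the proportions
of the colors converge a.s., and the limit has the law $\Theta[\{m_i\};1]$.
\end{lemma}

{\sc Proof.} Let $(x)_r=x(x+1)\cdots(x+r-1)$. The first $r$ added balls form a
given word, containing $r_i$ letters $i$, with probability
$$
\frac{\prod_i(m_i)_{r_i}}{(m)_r}=\int\prod_i y_i^{r_i}\,d\Theta[\{m_i\};1](y).
$$
So we get the same process by first choosing $y$ and then choosing colors
independently with probabilities $y_i$. The law of large numbers finishes the
proof. \hfill$\square$

\punct{The formula.}
Fix a restaurant $\ell=\{\ell_\nu\}$. A {\it framing} $\omega$ of $\Sigma$
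assigns distinct tables to its $B$-vertices. Let $\Gamma[\{k_j\};\ell]$ be the
set of isomorphism classes of framed surfaces $(\Sigma,\omega)$ whose
$A$-vertices have the orders $\{k_j\}$. The automorphism group of
$(\Sigma,\omega)$ is the group $\Aut_B(\Sigma)$ of automorphisms of $\Sigma$
fixing each $B$-vertex. Finally,
$\Replace[\{\ell_{\omega(B)}\}\to\Lambda]\,\ell$ is the law of the restaurant
obtained from $\ell$ by deleting the entries $\ell_{\omega(B)}$ and adjoining
the coordinates of a random vector with the law $\Lambda$.

\begin{theorem}[Neretin]\label{th:main}
For any $z>0$ and any $k_j\ge 2$, the spread image of $\ell$ under
$\Xi_{0,0}(\{\bigcirc[k_j]\})$ is
\begin{multline}
\zeta[\{k_j\}]\sum_{(\Sigma,\omega)\in\Gamma[\{k_j\};\ell]}
\frac1{\#\Aut_B(\Sigma)}\,
\prod_B\frac{\ell_{\omega(B)}^{\ord B}}{(\ord B-1)!}\times\\
\times\Bigl(\delta\bigl[z^{\#\{C\}-\#\{B\}}\bigr]\ \dot\times\
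\Replace\Bigl[\{\ell_{\omega(B)}\}\to
\conv_B\Theta\bigl[\{m_{BC}\}_C;\ell_{\omega(B)}\bigr]\Bigr]\,\ell\Bigr).
\label{eq:main}
\end{multline}
Here $B$ and $C$ range over the vertices of these types, and $*$ is the
convolution of measures on $\R^{\#\{C\}}$.
\end{theorem}

{\sc Example.} For $\bigcirc[2]$ there are two surfaces, $u=1$ and $u=(1\,2)$.
The first merges an unordered pair of tables $\nu$, $\nu'$ with probability
$2\ell_\nu\ell_{\nu'}$ and derivative $z^{-1}$. The second has $\#\Aut_B=2$;
it splits the table $\nu$ uniformly with probability $\ell_\nu^2$ and
derivative $z$. The total mass is $1$. This shows that isomorphic framings
must be counted once, both here and in \cite{Ner}. \hfill$\boxtimes$

\punct{Proof of Theorem \ref{th:main}.}\label{ss:proof}
Take $g\in S_n$ of cycle type $\{k_j\}$ and represent the chip by
$\fru\mapsto g\fru$. Put $u=u_n$. Let $B$ range over the cycles of $u$, and
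$C$ over the cycles of $gu$.

\sm

{\sc Step 1. Parents.} Multiplying \eqref{eq:parent} by $g$, we get
\begin{equation}
gu_N=gu_{N-1}\cdot(p_N\ N)\qquad\text{for $N>n$}.
\label{eq:key}
\end{equation}
So after the moment $n$ the virtual permutations $\fru$ and $g\fru$ have the
same parents and the same founders. In particular, $[gu_N]-[u_N]$ is constant
for $N\ge n$. Hence so is $\mu^z_N(gu_N)/\mu^z_N(u_N)$, and the
Radon--Nikodym derivative equals $z^{[gu]-[u]}=z^{\#\{C\}-\#\{B\}}$.

\sm

{\sc Step 2. Urns.} Let $\fru$ have the law $\bP_\ell$, and let $\omega(B)$ be
the table chosen by the guests of $B$. By (R1) and (R2), a given pair
$(u,\omega)$ has probability
\begin{equation}
\prod_B\frac{\ell_{\omega(B)}^{\#B}}{(\#B-1)!}.
\label{eq:prob}
\end{equation}
Give the color $C$ to the guests belonging to $C\subset I_n$, and let each
later guest with a colored parent take the color of the parent. By Step 1, the
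tables of $g\fru$ are the color classes and the tables of $\fru$ founded after
the moment $n$.

Condition on $(u,\omega)$ and on all the choices (R1). At the moment $n$ the
table $\omega(B)$ has $\#(B\cap C)=m_{BC}$ guests of color $C$. By (R2), from
then on these tables evolve as independent urns of Lemma \ref{l:urn}. So their
limit proportions $\{y_{BC}\}_C$ are independent vectors with the laws
$\Theta[\{m_{BC}\}_C;1]$. The color class $C$ has length
$$
\sum_B\ell_{\omega(B)}\,y_{BC},
$$
and the vector of these lengths has the law
$\conv_B\Theta[\{m_{BC}\}_C;\ell_{\omega(B)}]$. Thus the spread image of
$\ell$ is the sum, over all $(u,\omega)$, of the measures in the second line
of \eqref{eq:main} with the weights \eqref{eq:prob}.

\sm

{\sc Step 3. Equal terms.} The centralizer of $g$ acts on the pairs
$(u,\omega)$ by renumbering and does not change the summands. By
\eqref{eq:dictionary}, its orbits are the elements of $\Gamma[\{k_j\};\ell]$,
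and the stabilizers are the groups $\Aut_B(\Sigma)$. So an orbit has
$\zeta[\{k_j\}]/\#\Aut_B(\Sigma)$ elements. This gives \eqref{eq:main}.
\hfill$\square$

\section{Further statements. Arbitrary chips and the center}

\punct{Half-empty restaurants.}
Let $u\in S_n$ and $\alpha\le n$. Break the cycles of $u$ just before each
element of $I_\alpha$. We call the pieces {\it $\alpha$-blocks}. They are the
strings $B_i=(i,u(i),\dots)$, where $i\le\alpha$, and the {\it free} blocks,
i.e., the cycles disjoint from $I_\alpha$. In \eqref{eq:parent}, a guest
$N>\alpha$ joins the block of the parent or founds a free block. So blocks
grow into subsets of $\N$, the $\alpha$-blocks of $\fru$. Put
$$
\pi_\alpha(\fru)=\frt=(\tau;\ l_1,\dots,l_\alpha;\ \{\ell_\nu\}),
$$
where $\tau=u_\alpha$, the number $l_i$ is the length of the block of $i$, and
$\ell_\nu$ are the lengths of the free blocks. In terms of circles, $l_i$ is
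the length of the arc from $i$ to $\tau(i)$, and $\frt$ is a restaurant in
which only the guests $1,\dots,\alpha$ are seated. Such points form the space
$\frS_\alpha^z$ of \cite{Ner}.

The conditional measure $\bP_\frt$ seats the other guests independently and
uniformly. As in Subsect.~\ref{ss:process}, this means that guests $N>\alpha$
obey (R1) and (R2) with blocks in place of tables, the block of $i$ initially
containing the single guest $i$. The polymorphism
$\Xi_{\alpha,\beta}(\frh)$ of a chip $\frh=\K_\alpha h\K_\beta$ sends $\frt$
to the law of $(h'(\fru),\pi_\beta(\fru h))$ under $\bP_\frt$. The remark in
Subsect.~\ref{ss:Xi}, applied to the guests $N>\alpha$, shows that this agrees
with \cite{Ner}.

\punct{Surfaces over a chip.}
Any chip $\frh\in\cS(\alpha,\beta)$ has a representative
$h=(h_1,h_2)\in S_n\times S_n$ with $n\ge\alpha,\beta$. (Given any
representative, take $f\in S_\infty$ that agrees with $h_1$ on $I_\beta$ and
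multiply on the right by $h_1^{-1}f\in\K_\beta$.) We choose $n$ as small as
possible. Let $\{k_j\}$ be the lengths of those cycles of $h_2h_1^{-1}\in S_n$
that avoid $I_\alpha\cup h_2(I_\beta)$. They are the closed circles
$\bigcirc[k_j]$ of Olshanski's diagram of $\frh$.

\sm

{\sc The summation set.} For $u\in S_n$ with $\Upsilon^n_\alpha u=\tau$, let
$\Sigma_u$ be the surface
$$
(a,b,c)=(uh_2,\ h_1,\ h_2),
$$
on which only the white triangles $1,\dots,\alpha$ and the black triangles
$1,\dots,\beta$ keep their numbers as {\it labels}. A framing $\omega$ assigns
distinct indices $\nu$ to the free $\alpha$-blocks of $u$. Let
$\Gamma[\frh;\frt]$ be the set of pairs $(\Sigma_u,\omega)$ up to isomorphisms
preserving labels and framings, and let $\Aut(\Sigma_u,\omega)$ be the
corresponding automorphism group.

\sm

{\sc The summands.} Put $v=h_1^{-1}uh_2$. Now $B$ ranges over the
$\alpha$-blocks of $u$, and $C$ over the $\beta$-blocks of $v$; the non-free
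ones are $B_1,\dots,B_\alpha$ and $C_1,\dots,C_\beta$. Set
$$
m_{BC}=\#\bigl(B\cap h_2(C)\bigr),\qquad s_{B_i}=l_i,\qquad
s_B=\ell_{\omega(B)}\ \text{ for free $B$}.
$$
Take a random vector $\{L_C\}$ with the law
$\conv_B\Theta[\{m_{BC}\}_C;s_B]$, and denote by $\Lambda(\Sigma_u,\omega)$
the law of the point
$$
\Bigl(\Upsilon^n_\beta v;\ \ L_{C_1},\dots,L_{C_\beta};\ \
\{L_C\}_{C\text{ free}}\sqcup\{\ell_\nu\}_{\nu\notin\operatorname{im}\omega}
\Bigr)\in\frS_\beta^z .
$$

{\sc Remarks.} a) These data can be read from the surface. Its $B$-vertices
are the cycles of $u=ac^{-1}$ on white triangles, and its $C$-vertices are the
cycles of $v=b^{-1}a$ on black triangles. The labeled white triangles divide
the edges at $B$-vertices into sectors, and the labeled black triangles do the
same at $C$-vertices. The sectors correspond to the blocks, and $m_{BC}$ is
the number of $a$-edges joining two sectors.

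b) The set $\Gamma[\frh;\frt]$ does not depend on the choice of $h$. Indeed,
$$
\{j>\beta:\ h_1(j)=h_2(j)>\alpha\}=\N\setminus I_n .
$$
For if some $j\le n$ belonged to the left side, multiplication by $(j\ n)$ on
the right and by $(h_1(j)\ n)$ on the left would decrease $n$. Hence elements
of $\K_\alpha$ and $\K_\beta$ relating two minimal representatives preserve
$I_n$, and they only renumber unlabeled triangles. \hfill$\boxtimes$

\punct{The formula for an arbitrary chip.}

\begin{theorem}\label{th:general}
For any $\frh\in\cS(\alpha,\beta)$, the spread image of $\frt$ under
$\Xi_{\alpha,\beta}(\frh)$ is
\begin{multline}
\zeta[\{k_j\}]\sum_{(\Sigma_u,\omega)\in\Gamma[\frh;\frt]}
\frac1{\#\Aut(\Sigma_u,\omega)}\,
\prod_{i=1}^\alpha\frac{l_i^{\#B_i-1}}{(\#B_i-1)!}
\prod_{B\text{\rm\ free}}\frac{\ell_{\omega(B)}^{\#B}}{(\#B-1)!}\times\\
\times\Bigl(\delta\bigl[z^{[v]-[u]}\bigr]\ \dot\times\
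\Lambda(\Sigma_u,\omega)\Bigr).
\label{eq:general}
\end{multline}
\end{theorem}

{\sc Proof. Step 1.} For $v_N=h_1^{-1}u_Nh_2$, formula \eqref{eq:parent} gives
$$
v_N=v_{N-1}\cdot\bigl(h_2^{-1}(p_N)\ \ N\bigr)\qquad\text{for $N>n$}.
$$
So after the moment $n$ the founders of $\fru$ and $\fru h$ coincide, and the
parents differ by the renumbering $h_2^{-1}$. As before, it follows that
$h'(\fru)=z^{[v]-[u]}$, where $u=u_n$, $v=v_n$.

\sm

{\sc Step 2.} By (R1) and (R2), the $\bP_\frt$-probability of $(u,\omega)$ is
given by the two products in \eqref{eq:general}. The exponent of $l_i$ is
$\#B_i-1$ because the guest $i$ is already seated. Give the color $C$ to the
guests in $h_2(C)$, and let later guests inherit colors from their parents in
$\fru$. By Step 1, the $\beta$-blocks of $\fru h$ are the images of the color
classes under $h_2^{-1}$ and the tables of $\fru$ founded after the moment
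$n$. The finite permutation $h_2^{-1}$ does not change lengths.

Given $(u,\omega)$ and all the choices (R1), the blocks $B$ evolve as
independent urns with the initial contents $\{m_{BC}\}_C$ and grow into sets
of lengths $s_B$. By Lemma \ref{l:urn}, the conditional law of
$\pi_\beta(\fru h)$ is $\Lambda(\Sigma_u,\omega)$.

\sm

{\sc Step 3.} Let $Z$ be the group of pairs $(\varphi,\psi)\in S_n\times S_n$
such that $\varphi$ fixes $I_\alpha$ pointwise, $\psi$ fixes $I_\beta$
pointwise, and $\varphi h_1=h_1\psi$, $\varphi h_2=h_2\psi$. It acts on the
pairs $(u,\omega)$, sending $u$ to $\varphi u\varphi^{-1}$ and therefore $v$
to $\psi v\psi^{-1}$. This does not change the summands. By the definition of
isomorphisms, the orbits are the elements of $\Gamma[\frh;\frt]$, and the
stabilizers are the groups $\Aut(\Sigma_u,\omega)$. Eliminating
$\psi=h_2^{-1}\varphi h_2$, we identify $Z$ with the group of all $\varphi$
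that commute with $h_2h_1^{-1}$ and fix $I_\alpha\cup h_2(I_\beta)$ pointwise.
Such a $\varphi$ is the identity on each cycle meeting this set, and is an
arbitrary element of the centralizer on the other cycles. Hence
$\#Z=\zeta[\{k_j\}]$. \hfill$\square$

\sm

{\sc Remark.} For $\alpha=\beta=0$ we get Theorem \ref{th:main}. The case
$\alpha=\beta$, $h_1=1$ is the subject of \cite{Ner}, Theorem 4.1. The weights
printed there should be replaced by those of \eqref{eq:general}; already for
the unit chip they do not add up to $1$. \hfill$\boxtimes$

\punct{The action of the center on $\frS^z$.}
A list $\{k_j\}$ also defines a central element $\mathbf 1[\{k_j\}]$ of the
semigroup of infinite chips. Its polymorphism of $\frS^z$ is the following
operation (\cite{Ner}, Subsect.~4.2). Seat $n$ auxiliary guests at independent
uniform points of the circles of $\fru$, multiply by a permutation $g$ of these
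guests with cycle type $\{k_j\}$, record the derivative, and remove the
auxiliary guests.

Let $\ell=\pi_0(\fru)$ and $(\Sigma,\omega)\in\Gamma[\{k_j\};\ell]$; we use the
notation \eqref{eq:dictionary}. On each circle $\omega(B)$ choose independent
uniform points $x_i$, $i\in B$, conditioned to follow in the cyclic order
given by $u$. For each cycle $C$ of $gu$, join the arcs $[x_i,x_{u(i)})$,
$i\in C$, together with their guests, in the order of this cycle. Keep the
other tables. Denote by $\Lambda_\fru(\Sigma,\omega)$ the law of the resulting
virtual permutation.

\begin{theorem}\label{th:center}
The spread image of $\fru$ under $\mathbf 1[\{k_j\}]$ is given by
\eqref{eq:main} with $\Lambda_\fru(\Sigma,\omega)$ in place of
$\Replace[\dots]\,\ell$.
\end{theorem}

{\sc Proof.} Number the auxiliary guests first. Given $\fru$, their pair
$(u,\omega)$ has probability \eqref{eq:prob}, and given this pair their
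positions are distributed as the points $x_i$. The guests of the arc
$[x_i,x_{u(i)})$ form the $n$-block of $i$. The $n$-blocks, with their orders,
are determined by the numbers $p_N$, $N>n$. So by \eqref{eq:key} left
multiplication by $g$ preserves them. In the product, the block of $i$ is
followed by the block of $gu(i)$. Removing the auxiliary guests, we get the law
$\Lambda_\fru(\Sigma,\omega)$. The derivative and the multiplicities are given
by Steps 1 and 3 of Subsect.~\ref{ss:proof}. \hfill$\square$

\sm

This is Theorem 4.2 of \cite{Ner}, with the combinatorial coefficient printed
there corrected to $\zeta[\{k_j\}]/\#\Aut_B(\Sigma)$.

\end{document}
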